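\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\AAA}{\mathcal A}
\newcommand{\EEE}{\mathcal E}
\newcommand{\NNN}{\mathcal N}
\newcommand{\QQQ}{\mathcal Q}
\newcommand{\RRR}{\mathcal R}
\newcommand{\WWW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Self-similar solutions and the Joseph--Lundgren threshold]{Self-similar solutions of energy-supercritical focusing wave equations: the Joseph--Lundgren threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy-supercritical wave equation
$$\partial_{tt}\Phi-\Delta\Phi=|\Phi|^{p-1}\Phi\qquad\text{in }\RR^N,\ N\geq3,$$
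has infinitely many radial self-similar solutions that are smooth in the closed backward light cone if and only if $p$ is smaller than the Joseph--Lundgren exponent $p_{JL}$. For $p<p_{JL}$ we construct, for each $n\geq1$, an analytic profile which crosses the singular static solution exactly $n$ times in the cone. For large $n$ it is unique and global. Infinite families were known only for $p\leq1+\frac4{N-3}$. For $p\geq p_{JL}$ the number of profiles is finite, but it has no bound independent of $N$ and $p$.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Semilinear wave equation, Self-similar blow-up, Energy supercritical, Joseph--Lundgren exponent.}

\section{Introduction}
We study the focusing wave equation
\begin{equation}\label{NLW}
\partial_{tt}\Phi-\Delta\Phi=|\Phi|^{p-1}\Phi,\qquad x\in\RR^N,\quad N\geq3.
\end{equation}
Set $\alpha=\frac2{p-1}$. The scaling $\Phi\mapsto\lambda^\alpha\Phi(\lambda t,\lambda x)$ preserves \eqref{NLW}, and the corresponding Sobolev index is $s_c=\frac N2-\alpha$. We always assume $s_c>1$, that is
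$$p>p_S:=1+\frac4{N-2}.$$

A function $\Phi(t,x)=(T-t)^{-\alpha}u\big(\frac{|x|}{T-t}\big)$ solves \eqref{NLW} when
\begin{equation}\label{ODE}
(1-\rho^2)u''+\Big(\frac{N-1}\rho-2(\alpha+1)\rho\Big)u'-\alpha(\alpha+1)u+|u|^{p-1}u=0.
\end{equation}
We call \emph{regular profile} a solution $u\in C^\infty([0,1])$ of \eqref{ODE} with $u'(0)=0$ and $u(0)>0$. The last condition only removes the zero solution and the symmetry $u\mapsto-u$. A regular profile gives a solution of \eqref{NLW} in the cone $\{|x|\leq T-t\}$ which has smooth data and blows up at the vertex. The constant $b_0=(\alpha(\alpha+1))^{\alpha/2}$ is one example. Equation \eqref{ODE} also has the singular solution
$$u_\infty(\rho)=b_\infty\rho^{-\alpha},\qquad b_\infty=\big(\alpha(N-2-\alpha)\big)^{\alpha/2}.$$

Kavian and Weissler \cite{KW} described the behaviour of solutions of \eqref{ODE} at infinity. The first infinite family of regular profiles in the supercritical range is due to Bizo\'n, Maison and Wasserman \cite{BMW}, for $N=3$ and odd integers $p\geq7$. Dai and Duyckaerts \cite{DD} treated all dimensions under the condition $1<s_c\leq\frac32$, which means $p\leq1+\frac4{N-3}$ if $N\geq4$. For $s_c<\frac32$ they obtained a profile with any prescribed positive number of intersections with $u_\infty$, and for $s_c=\frac32$ profiles with arbitrarily many intersections. They also showed that the profiles with large $u(0)$ are global. Kim \cite{Kim} gave another construction for $1<s_c<\frac32$, by matched asymptotics, and proved finite codimensional stability when $N=3$.

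For $s_c>\frac32$, explicit nonconstant profiles are known when $p=3$ (Glogi\'c and Sch\"orkhuber \cite{GS}) and when $p=2$ (Csobo, Glogi\'c and Sch\"orkhuber \cite{CGS}). The formal and numerical study of Kycia \cite{Ky} suggests, as noted in \cite{DD}, that an infinite family exists for all $p$ below the Joseph--Lundgren exponent \cite{JL},
$$p_{JL}=+\infty\ \text{ if }N\leq10,\qquad p_{JL}=1+\frac4{N-4-2\sqrt{N-1}}\ \text{ if }N\geq11.$$
We prove this, and we show that the range is optimal. The first result extends \cite[Theorem 1.1]{DD} to the whole range.

\begin{thm}\label{T:exist}
Assume $N\geq3$ and $p_S<p<p_{JL}$. For every integer $n\geq1$ there exist $\rho_n>1$ and a regular profile $u_n$ which extends to a positive analytic solution of \eqref{ODE} on $[0,\rho_n)$, and such that $u_n-u_\infty$ has exactly $n$ zeros in $(0,1)$. The sequence $u_n(0)$ increases to $+\infty$. If $s_c-\frac12$ is an integer, then $u_n(1)=b_\infty$.
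\end{thm}

Up to finitely many exceptions, there are no other regular profiles.

\begin{thm}\label{T:large}
Assume $N\geq3$ and $p_S<p<p_{JL}$, and let $\omega=\big(N-1-(\alpha-\frac{N-4}2)^2\big)^{1/2}$.
\begin{enumerate}
\item[(i)] All but finitely many regular profiles belong to the sequence $(u_n)$. In particular, for large $n$, $u_n$ is the only regular profile with $n$ intersections with $u_\infty$ in $(0,1)$.
\item[(ii)] The sequence $e^{-\pi\alpha n/\omega}u_n(0)$ has a finite positive limit.
\item[(iii)] For large $n$, $u_n$ extends to a positive analytic solution on $[0,\infty)$, and
$$\lim_{\rho\to\infty}\rho^\alpha u_n(\rho)=L_n,\qquad\lim_{\rho\to\infty}\rho^{\alpha+1}u_n'(\rho)=-\alpha L_n,$$
where $L_n\to b_\infty$ as $n\to\infty$.
\end{enumerate}
\end{thm}

In the remaining range, including its endpoint, there is no infinite family.

\begin{thm}\label{T:finite}
Assume $N\geq11$ and $p\geq p_{JL}$. There are only finitely many regular profiles. On $(0,1]$ they are strictly ordered and strictly smaller than $u_\infty$.
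\end{thm}

Thus, for $p>p_S$, \emph{there are infinitely many regular profiles if and only if $p<p_{JL}$}. The finiteness in Theorem \ref{T:finite} is not uniform:

\begin{thm}\label{T:many}
Assume $p\geq p_{JL}$ and that $k=s_c-\frac12$ is an integer. Then there are at most $k-1$ regular profiles. For every sufficiently large integer $k$, the parameters
\begin{equation}\label{special}
N=k^2-3k+3,\qquad p=1+\frac4{k^2-5k+2}
\end{equation}
satisfy these assumptions and admit at least $N^{1/7}$ regular profiles.
\end{thm}

\begin{rem}
For the semilinear heat equation, Pol\'a\v cik and Quittner \cite{PQ} proved that the set of positive radial backward self-similar profiles is countable for $p_S<p<p_{JL}$, and finite for $p$ strictly between $p_{JL}$ and the Lepin exponent. Their proof of finiteness does not cover $p=p_{JL}$. Like them, we detect the profiles as zeros of an analytic function, but we exclude accumulation at the singular solution by a different method.
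\end{rem}

\begin{rem}
We do not prove that $u_n$ is unique or global for small $n$. Nor do we determine the exact number of profiles when $p\geq p_{JL}$.
\end{rem}

\subsection*{Sketch of proof and outline of the article}
As in \cite{BMW,DD}, we start from the solution $u(\cdot,c)$ which is regular at the origin, with $u(0,c)=c$. The characteristic exponents of \eqref{ODE} at $\rho=1$ are $0$ and $k=s_c-\frac12$. The solution $u(\cdot,c)$ generally contains a term $(1-\rho)^k$, multiplied by a logarithm if $k$ is an integer. When $k<1$, the smooth solutions at $\rho=1$ form a curve along which one can shoot backwards. When $k>1$, the value $u(1)$ no longer gives a convenient global parametrization, and resonances occur at each integer $k$.

We do not shoot from $\rho=1$. In Section \ref{S:regular} we continue $u(\cdot,c)$ around this point in the complex plane, and measure the difference between the two continuations by a real number $A(c)$. The function $A$ is analytic, and its zeros are exactly the regular profiles, whatever the value of $k$.

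Section \ref{S:below} contains the proofs of Theorems \ref{T:exist} and \ref{T:large}. The number of intersections with $u_\infty$ can change only when $u(1,c)=b_\infty$. At such a value of $c$, either $A(c)=0$, or the sign of $A(c)$ is given by the parity of this number. The intermediate value theorem then produces $u_n$. The oscillation around $u_\infty$ for large $c$ is the mechanism already used in \cite{L,BMW,DD}.

Theorem \ref{T:finite} is proved in Section \ref{S:above}. Linearizing at $u_\infty$ is not enough here, because for some exponents, such as $N=13$ and $p=3$, the linearized solution which governs large $c$ is itself smooth at $\rho=1$. We adapt the argument of Ilyashenko for limit cycles near hyperbolic polycycles (see \cite{I} and \cite[Section 24]{IY}). The function $A$ has an asymptotic expansion in real powers of $c$ and in $\log c$, and the Phragm\'en--Lindel\"of principle shows that this expansion is not zero.

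In Section \ref{S:many} we prove Theorem \ref{T:many}. For integer $k$ the problem reduces to counting the roots of a polynomial, as in the work of Bizo\'n, Glogi\'c and Wasserman \cite{BGW} on the Yang--Mills equation. We find many roots by a Newton polygon argument.

\section{Solutions that are regular at the origin}\label{S:regular}
In this section $p>p_S$ is arbitrary.

\subsection{Notation and known facts}
Let
\begin{gather*}
m=N-2-2\alpha>0,\qquad k=\frac{m+1}2>\frac12,\qquad\mu=2(m+\alpha),\\
f(v)=\alpha(m+\alpha)(v^p-v),\qquad P(\lambda)=\lambda^2-m\lambda+\mu,
\end{gather*}
so that $f'(1)=\mu$. The discriminant of $P$ is $4\big((\alpha-\frac{N-4}2)^2-(N-1)\big)$. If $p<p_{JL}$, the roots of $P$ are $\frac m2\pm i\omega$. If $p\geq p_{JL}$, they are real, and they satisfy $2<\mu/m<\lambda_-\leq\lambda_+$.

For a positive solution $u$, set $v=u/u_\infty$ and $s=\rho^2$. With a dot for $\rho\frac d{d\rho}$, equation \eqref{ODE} becomes
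\begin{equation}\label{eq-log}
(1-s)\ddot v+(m-s)\dot v+f(v)=0.
\end{equation}
Near the cone we use the variable $y=\frac1\rho-1$, in which the equation reads
\begin{equation}\label{eq-y}
\mathcal Lv+f(v)=0,\qquad\mathcal L=y(2+y)\frac{d^2}{dy^2}-2(k-1)(1+y)\frac d{dy}.
\end{equation}
We use two known facts, valid for all $p>p_S$. Numbers refer to the arXiv version of \cite{DD}.
\begin{enumerate}
\item[(F1)] (\cite[Proposition 2.1 and Step 4 of its proof]{DD}.) For $c\in\RR$ there is a unique solution $u(\cdot,c)\in C^2([0,1))$ of \eqref{ODE} with $u(0,c)=c$ and $u'(0,c)=0$. The function $u$ extends continuously to $[0,1]\times\RR$. If $c>0$, then $0<u/u_\infty<(\frac{p+1}2)^{1/(p-1)}$ on $(0,1]$.
\item[(F2)] (\cite{JL}; see also the proof of \cite[Proposition 2.3]{DD}.) The radial solution of $\Delta Q+Q^p=0$ with $Q(0)=1$ is positive, and $V=r^\alpha Q/b_\infty$ satisfies $(V,rV')\to(1,0)$ as $r\to\infty$.
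\end{enumerate}
We write $v_c=u(\cdot,c)/u_\infty$ and $b(c)=u(1,c)/b_\infty$. The function $b$ is continuous, and positive for $c>0$, and $b(0)=0$.

To describe the dependence on $c$, let $U(r;\sigma,\kappa)$ solve
\begin{gather*}
\big(r^{N-1}(1-\sigma r^2)^{1-k}U'\big)'=r^{N-1}(1-\sigma r^2)^{-k}\big(\sigma\alpha(\alpha+1)U-\kappa U^p\big),\\
U(0)=1,\qquad U'(0)=0.
\end{gather*}
Integrating twice gives a contraction in a space of even holomorphic functions on a small disc, locally uniformly in $(\sigma,\kappa)\in\CC^2$. Hence $U$ is holomorphic in $(r,\sigma,\kappa)$ near $r=0$. For real $(\sigma,\kappa)$ this property propagates along the real $r$-axis as long as $U>0$ and $\sigma r^2<1$. We have
\begin{equation}\label{scaling}
u(\rho,c)=c\,U(\rho;1,c^{p-1})=c\,U(c^{1/\alpha}\rho;c^{-2/\alpha},1),\qquad U(\cdot;0,1)=Q.
\end{equation}
In particular $u$ is analytic on $[0,1)\times(0,\infty)$.

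\subsection{Analytic continuation around the light cone}
Let $S(y_0)$ be the set $\{0<|y|\leq y_0,\ |\arg y|\leq\pi\}$ on the Riemann surface of the logarithm, so that its two edges are distinct. Powers of $v$ are taken with the principal branch.

\begin{lem}\label{L:node}
Let $b>0$ and $0<\eps<b/2$. There is $\delta_0>0$ with the following property. If $0<y_0\leq\delta_0$ and the complex data at $y_0$ satisfy $|v-b|+|yv'|<\delta_0$, then the solution of \eqref{eq-y} extends holomorphically to $S(y_0)$, and $|v-b|+|yv'|<\eps$ there. It depends holomorphically on the data, and has a limit $v(0)$ as $y\to0$ in $S(y_0)$.
\end{lem}
\begin{proof}
With $\Pi=yv'$, the equation is
\begin{equation}\label{system}
yv'=\Pi,\qquad y\Pi'=k\Pi+\frac y{2+y}\big((k-1)\Pi-f(v)\big).
\end{equation}
The last term is $O(|y|)$ as long as $|v-b|+|\Pi|\leq\eps$. We first solve along the arc $|y|=y_0$, where Gr\"onwall's lemma gives $|v-b|+|\Pi|\leq C\delta_0$. We then solve inwards along each radius. Since $k>\frac12$, variation of constants gives
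$$|\Pi(y)|\leq C\delta_0\,(|y|/y_0)^{1/2},$$
and therefore $|v-b|\leq C\delta_0$. The constant $C$ does not depend on $\delta_0$ or $y_0$, so the bootstrap closes for small $\delta_0$. Integrating the bound on $\Pi$ along radii and arcs gives the limit at $0$. The holomorphic dependence is standard, since the equation is regular along each of these paths.
\end{proof}

\begin{lem}\label{L:linear}
Let $K>0$, and let $y_0$ be small depending on $K$ and $k$. Let $V$ and $F$ be holomorphic on $S(y_0)$, or continuous on one radius of $S(y_0)$, with $|V|\leq K$. Then, on the same set:
\begin{enumerate}
\item[(i)] The equation $\mathcal Ld+Vd=0$ has a solution $d_1=y^k(1+O(|y|))$ without zeros. Every solution which tends to $0$ at $y=0$ is a multiple of $d_1$. If $V$ depends holomorphically on parameters, so does $d_1$.
\item[(ii)] If $F=O(|y|^k)$, the equation $\mathcal Ld+Vd=F$ has a solution $d=O(|y|^{k+1})$.
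\item[(iii)] If $V$ is real on $(0,y_0]$, a nonzero real solution of $\mathcal Ld+Vd=0$ has at most one zero in $(0,y_0]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q(y)=y(1+y/2)$, so that $\mathcal Ld=2q^k(q^{1-k}d')'$. For small $y_0$, the right-hand side of
$$d(y)=\int_0^yq(y_1)^{k-1}\Big(k\ell+\frac12\int_0^{y_1}q^{-k}(F-Vd)\,dy_2\Big)dy_1$$
is a contraction for the norm $\sup|y^{-k}d|$. The fixed point is $\ell y^k+O(|y|^{k+1})$. The choice $\ell=1$, $F=0$ gives $d_1$, and the choice $\ell=0$ gives (ii). Along any radius, a second solution of the homogeneous equation is $d_1\int_yq^{k-1}d_1^{-2}$, and it tends to $1/k\neq0$ as $y\to0$. This completes (i). Finally (iii) follows from the Sturm separation theorem, since $d_1>0$ on $(0,y_0]$.
\end{proof}

Let $v$ be a solution given by Lemma \ref{L:node}, and set $v_\pm(h)=v(he^{\pm i\pi})$ for small $h>0$. The difference $v_--v_+$ tends to $0$ as $h\to0$. As a function of $y=-h$, it solves $\mathcal Ld+Vd=0$ with the bounded potential $V=\int_0^1f'(v_++\theta(v_--v_+))\,d\theta$. By Lemma \ref{L:linear}(i), the limit
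\begin{equation}\label{defA}
A[v]=\lim_{h\to0^+}\frac{v_-(h)-v_+(h)}{2i\,h^k}
\end{equation}
exists, and
\begin{equation}\label{jump}
v_-(h)-v_+(h)=2i\,A[v]\,h^k\big(1+O(h)\big).
\end{equation}
For small $h$, the factor $1+O(h)$ is nonzero and holomorphic in the data. Thus $A[v]$ is a holomorphic function of the data. It is real for real data, since then $v_+=\overline{v_-}$. If $A[v]=0$, then $v$ is single-valued and bounded in a punctured disc, and hence holomorphic at $y=0$.

\begin{lem}\label{L:approx}
Let $v$ be as in Lemma \ref{L:node}. Let $T$ be holomorphic near $y=0$, with $T(0)=v(0)$ and $\mathcal LT+f(T)=O(|y|^k)$. Then there is $\ell$ such that
$$v=T+\ell y^k+O(|y|^{k+1})\ \text{ in }S(y_0),\qquad A[v]=-\ell\sin(\pi k).$$
If $T\equiv1$ and $v\not\equiv1$, then $\ell\neq0$.
\end{lem}
\begin{proof}
The function $d=v-T$ tends to $0$, and near $y=0$ it solves $\mathcal Ld+Vd=O(|y|^k)$ with $V$ bounded. Subtract the solution given by Lemma \ref{L:linear}(ii) and apply Lemma \ref{L:linear}(i). This gives the expansion, and \eqref{defA} gives the value of $A[v]$. If $T\equiv1$, the equation for $d$ is homogeneous and $d=\ell d_1$.
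\end{proof}

We apply this to $v_c$. It is bounded by (F1), so the second equation in \eqref{system} has the form $y\Pi'=(k+O(y))\Pi+O(y)$. Hence $\Pi\to0$ as $y\to0^+$, and Lemma \ref{L:node} applies with $b=b(c)$. We set $A(c)=A[v_c]$.

\begin{prop}\label{P:A}
The function $A$ is real-analytic on $(0,\infty)$, and $u(\cdot,c)$ is a regular profile if and only if $A(c)=0$. In that case $u(\cdot,c)$ extends to a positive analytic solution on $[0,\bar\rho)$ for some $\bar\rho>1$. Furthermore, $A$ has finitely many zeros in each bounded subset of $(0,\infty)$.
\end{prop}
\begin{proof}
\emph{Step 1. Characterization of the zeros.} The data of $v_c$ at a fixed small $y_0>0$ are analytic in $c$, so $A$ is analytic. We have seen that $A(c)=0$ implies analyticity at $y=0$. Conversely, suppose that $v_c$ is smooth up to $y=0$, and let $T$ be its Taylor polynomial of some degree larger than $k+1$. Lemma \ref{L:approx} applies, and $\ell=0$ because $v_c-T=o(y^k)$ for $y>0$. Thus $A(c)=0$.

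\emph{Step 2. Small values of $c$.} By \eqref{scaling}, $v_c/c=\rho^\alpha U(\rho;1,\kappa)/b_\infty$ with $\kappa=c^{p-1}$. This function solves \eqref{eq-y} with $f$ replaced by $\alpha(m+\alpha)(\kappa v^p-v)$. Lemma \ref{L:node} and the construction of $A[v]$ hold for this nonlinearity, with the same proofs and with holomorphic dependence on small $\kappa$. For $\kappa=0$,
$$U(\rho;1,0)={}_2F_1\big(\tfrac\alpha2,\tfrac{\alpha+1}2;\tfrac N2;s\big).$$
This series has positive coefficients and radius of convergence $1$. It converges at $s=1$ because $\frac N2-\alpha-\frac12=k>0$, so Lemma \ref{L:node} applies to it as it did to $v_c$. By Pringsheim's theorem it is not holomorphic at $s=1$. Consequently $A(c)/c$ has a nonzero limit as $c\to0$. In particular $A\not\equiv0$, and the last assertion follows by analyticity.
\end{proof}

\subsection{Passage near the singular solution}\label{SS:passage}
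Let $W=(v-1,\dot v)$. Equation \eqref{eq-log} is equivalent to
\begin{equation}\label{eqW}
\dot s=2s,\qquad\dot W=MW+G(s,W),\qquad M=\begin{pmatrix}0&1\\-\mu&-m\end{pmatrix},
\end{equation}
where $G$ is holomorphic near $0\in\CC^3$ and $|G(s,W)|\leq C(|s|+|W|)|W|$. The eigenvalues of $M$ are the opposites of the roots of $P$, so they have negative real parts. We can thus fix a Hermitian norm on $\CC^2$ and $\beta,\delta\in(0,1)$ such that, for real times and complex $s$ and $W$,
\begin{equation}\label{decay}
|s|\leq\delta,\ |W|\leq\delta\quad\Longrightarrow\quad\frac d{d\tau}|W|\leq-\beta|W|.
\end{equation}
Here and below $\tau$ is the time variable of \eqref{eqW}, which is $\log\rho$ up to an additive constant.

\emph{The outer part.} Fix a small $\delta_1\in(0,\delta)$. A solution with $|W|\leq\delta_1$ at some $s\in(0,\delta]$ keeps this bound until $s=\delta$. By continuous dependence near the solution $v\equiv1$, it then reaches a fixed small $y_0>0$ with data to which Lemma \ref{L:node} applies, with $b=1$. Let $\AAA(s,W)$ be the corresponding value of $A[v]$. The function $\AAA$ is smooth and bounded on $(0,\delta]\times\{|W|\leq\delta_1\}$ and holomorphic in $W$, and $\AAA(s,0)=0$. It is constant along trajectories:
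\begin{equation}\label{integral}
2s\,\partial_s\AAA+D_W\AAA\cdot\big(MW+G(s,W)\big)=0.
\end{equation}

\emph{The inner part.} Use the second formula in \eqref{scaling}, with $r=c^{1/\alpha}\rho$. By (F2) we can fix $R$ such that the vector $W$ associated with $Q$ has norm less than $\delta_1/2$ at $r=R$. At this point $s=R^2c^{-2/\alpha}$. By the holomorphic dependence on $\sigma$, the solution $v_c$ satisfies $W=W_{\rm in}(s)$ at $r=R$ for large $c$. Here $W_{\rm in}$ is holomorphic on a disc $|s|\leq\delta_2\leq\delta$, with $|W_{\rm in}|\leq\delta_1$, and $W_{\rm in}(0)$ is real and nonzero.

We set
$$c=R^\alpha e^{2\alpha\zeta},\qquad a(\zeta)=A(c),\qquad\tau=\log(r/R),\qquad t_0=\tfrac12\log\delta.$$
For large $\zeta$, the solution $v_c$ is then described by
\begin{equation}\label{transit}
\frac{dW}{d\tau}=MW+G\big(e^{2\tau-4\zeta},W\big),\qquad W(0)=W_{\rm in}(e^{-4\zeta}),
\end{equation}
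and $a(\zeta)=\AAA\big(\delta,W(2\zeta+t_0)\big)$. By \eqref{decay}, $W(2\zeta+t_0)\to0$ as $\zeta\to\infty$. The holomorphic dependence in Lemma \ref{L:node} and the Schwarz lemma then give, for the fixed $y_0$ above,
\begin{equation}\label{close}
\sup_{S(y_0)}\big(|v_c-1|+|yv_c'|\big)\underset{c\to\infty}{\longrightarrow}0.
\end{equation}
In particular $b(c)\to1$, as was shown in \cite[Corollary 2.4]{DD}.

\begin{lem}\label{L:complex}
For some $\xi_0$, the function $a$ has a bounded holomorphic extension to the set of $\zeta=\xi+i\eta$ such that $\xi>\xi_0$ and
$$|\eta|<1\ \text{ if }p<p_{JL},\qquad|\eta|<\xi^2\ \text{ if }p\geq p_{JL}.$$
\end{lem}
\begin{proof}
We solve \eqref{transit} along the polygonal line
\begin{equation}\label{polygon}
0\ \longrightarrow\ \xi\ \longrightarrow\ \xi+2i\eta\ \longrightarrow\ 2\zeta+t_0.
\end{equation}
On the first segment, \eqref{decay} gives $|W(\tau)|\leq\delta_1e^{-\beta\tau}$. On the second, $|s|=e^{-2\xi}$. Moreover $\|e^{i\theta M}\|\leq C(1+|\eta|)$ for real $\theta$ with $|\theta|\leq2|\eta|$. This is clear if $|\eta|<1$, and it holds for all $\eta$ if $p\geq p_{JL}$, because the eigenvalues of $M$ are then real. As long as $|W|\leq B:=2C(1+|\eta|)\delta_1e^{-\beta\xi}$, Duhamel's formula gives
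$$|W|\leq\frac B2+C'(1+|\eta|)^2(e^{-2\xi}+B)B\leq\frac{3B}4$$
if $\xi_0$ is large. Hence $|W|\leq B\leq\delta_1$ on the second segment. On the third, $s$ is real and increases from $e^{-2\xi}$ to $\delta$, so \eqref{decay} applies again. The final value of $W$ is unchanged by small deformations of the path. It is therefore holomorphic in $\zeta$, and we compose it with $\AAA(\delta,\cdot)$.
\end{proof}

\section{Existence of self-similar solutions in the case $p<p_{JL}$}\label{S:below}
Throughout this section $p_S<p<p_{JL}$. In suitable real coordinates, $e^{\tau M}$ is the product of $e^{-m\tau/2}$ and of the rotation of angle $\omega\tau$. Thus $\|e^{\tau M}\|\,\|e^{-\tau M}\|$ is bounded on horizontal strips, and for a solution of \eqref{transit} the vector $\Omega(\tau)=e^{-\tau M}W(\tau)$ satisfies
\begin{equation}\label{Omega}
|\Omega'|\leq C(|s|+|W|)\,|\Omega|.
\end{equation}

\subsection{Number of intersections with the singular solution}
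Let $\NNN(c)$ be the number of zeros of $v_c-1$ for $0<\rho<1$.

\begin{lem}\label{L:count}
The number $\NNN(c)$ is finite, and it is $0$ for small $c$. Let $c_0>0$. For $c$ near $c_0$ we have $\NNN(c)\in\{\NNN(c_0),\NNN(c_0)+1\}$, and $\NNN(c)=\NNN(c_0)$ if $b(c_0)\neq1$. Finally, for large $c=R^\alpha e^{2\alpha\zeta}$,
\begin{equation}\label{lower}
\NNN(c)\geq\frac{2\omega\zeta}\pi-C.
\end{equation}
\end{lem}
\begin{proof}
The zeros are simple, by uniqueness for \eqref{eq-log}. Locally uniformly in $c$, there are none near $\rho=0$. For small $c$ there are none at all, since $u(\cdot,c)\to0$ uniformly on $[0,1]$. The function $v_c-1$ solves $\mathcal Ld+Vd=0$ with $V=f(v_c)/(v_c-1)$, which is bounded independently of $c$ by (F1). By Lemma \ref{L:linear}(iii), it has at most one zero in $0<y\leq y_1$, for some $y_1$ independent of $c$. Hence $\NNN(c)$ is finite.

Decrease $y_1$ so that $v_{c_0}-1$ has no zero in $0<y\leq y_1$. For $c$ near $c_0$, there are exactly $\NNN(c_0)$ zeros with $y\geq y_1$, and at most one other zero. If $b(c_0)\neq1$, the latter is excluded by the continuity of $u$ up to $\rho=1$.

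For large real $\zeta$, the integral of $|s|+|W|$ over $[0,2\zeta+t_0]$ is bounded independently of $\zeta$, by \eqref{decay}. By \eqref{Omega}, the direction of $\Omega$ turns by a bounded total angle. In the coordinates above, $W$ therefore turns by the angle $2\omega\zeta+O(1)$. It crosses the line $\{v=1\}$ at least once in each half-turn, which proves \eqref{lower}.
\end{proof}

\subsection{Shooting method}
\begin{proof}[Proof of Theorem \ref{T:exist}]
\emph{Step 1. An interval on which $\NNN=n$.} By Lemma \ref{L:count}, for $n\geq0$ the set $\{c>0:\NNN(c)\leq n\}$ is nonempty, bounded, and closed in $(0,\infty)$. Let $\bar c_n$ be its maximum. Since $\NNN\geq n+1$ to the right of $\bar c_n$, the same lemma gives
$$\NNN(\bar c_n)=n,\qquad b(\bar c_n)=1.$$
In particular the sequence $(\bar c_n)$ is strictly increasing. For $n\geq1$, let
$$\tilde c_n=\inf\{c>\bar c_{n-1}:\NNN(c)\geq n+1\}.$$
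By Lemma \ref{L:count} again, $\bar c_{n-1}<\tilde c_n\leq\bar c_n$, and
$$\NNN=n\ \text{ on }(\bar c_{n-1},\tilde c_n],\qquad b(\tilde c_n)=1.$$

\emph{Step 2. A zero of $A$ in this interval.} Suppose $b(c)=1$. Lemma \ref{L:approx} with $T\equiv1$ gives $v_c-1\sim\ell y^k$ with $\ell\neq0$, and $A(c)=-\ell\sin(\pi k)$. Since $v_c-1$ is negative near $\rho=0$ and has only simple zeros, the sign of $\ell$ is $(-1)^{\NNN(c)+1}$.

If $k$ is an integer, then $A(\tilde c_n)=0$, and we set $c_n=\tilde c_n$. Otherwise $A(\bar c_{n-1})$ and $A(\tilde c_n)$ are nonzero and have opposite signs, and we let $c_n$ be a zero of $A$ between them. In both cases $\NNN(c_n)=n$ and $\bar c_{n-1}<c_n\leq\bar c_n$. By Proposition \ref{P:A}, $u_n=u(\cdot,c_n)$ has the required properties, and the increasing sequence $(c_n)$ is unbounded.
\end{proof}

\subsection{Classification of the profiles with large central value}
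\begin{prop}\label{P:sine}
There are real numbers $K\neq0$ and $\phi$ such that, as $\xi\to\infty$ and uniformly for $|\eta|<1$,
$$e^{m\zeta}a(\zeta)=K\sin(2\omega\zeta-\phi)+o(1).$$
\end{prop}
\begin{proof}
We follow the solution of \eqref{transit} along \eqref{polygon}.

\emph{Step 1. The first two segments.} There $|s|+|W|\leq Ce^{-\beta\re\tau}$. By \eqref{Omega}, $\Omega$ is bounded and
$$|\Omega(\xi+2i\eta)-\Omega(\tau_1)|\leq Ce^{-\beta\tau_1}\qquad\text{for }0\leq\tau_1\leq\xi.$$
For fixed $\tau_1$, $\Omega(\tau_1)$ converges as $\xi\to\infty$ to $\Omega^0(\tau_1)$, where $\Omega^0$ corresponds to $s\equiv0$ and to the data $W_{\rm in}(0)$. By \eqref{Omega}, $\Omega^0(\tau)$ has a nonzero limit $\Omega_\infty\in\RR^2$ as $\tau\to\infty$. Hence $\Omega(\xi+2i\eta)\to\Omega_\infty$.

\emph{Step 2. The last segment.} Let $t=\tau-2\zeta\in[-\xi,t_0]$, so that $s=e^{2t}$. Since $D_WG(e^{2t},0)$ is integrable at $-\infty$, the linear system $\dot W=(M+D_WG(e^{2t},0))W$ has a real fundamental matrix $\Psi$ with $e^{-tM}\Psi(t)\to I$ as $t\to-\infty$. The product $\|\Psi\|\,\|\Psi^{-1}\|$ is bounded for $t\leq t_0$. Therefore $\Xi=\Psi^{-1}W$ satisfies $|\dot\Xi|\leq C|W|\,|\Xi|$, and the integral of $|W|$ over the segment is $O(e^{-\beta\xi})$. By Step 1, at $t=-\xi$ we have $\Xi=e^{2\zeta M}\Omega_\infty+o(e^{-m\xi})$, and the same then holds at $t=t_0$. We obtain
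$$a(\zeta)=\Lambda\big(e^{2\zeta M}\Omega_\infty\big)+o(e^{-m\xi}),\qquad\Lambda=D_W\AAA(\delta,0)\,\Psi(t_0).$$
The linear form $\Lambda$ is real, and the orbit of $\Omega_\infty$ under $e^{\tau M}$ spans $\RR^2$. It only remains to show that $\Lambda\neq0$.

\emph{Step 3. Nonvanishing of $\Lambda$.} Assume $\Lambda=0$. Differentiate the solutions of Lemma \ref{L:node}, and the identity \eqref{jump}, with respect to the data at $v\equiv1$. We find that every solution of $\mathcal Lw+\mu w=0$ is bounded and single-valued near $y=0$, hence holomorphic there. The Taylor coefficients of such a solution satisfy
$$2(j+1)(k-1-j)\,w_{j+1}=P(j)\,w_j,\qquad j\geq0.$$
Since $P$ has no real root, $w_{j+1}$ determines $w_j$ for all $j$. For $j>k-1$, $w_j$ also determines $w_{j+1}$. The holomorphic solutions thus form a space of dimension at most one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:large} {\rm(i)} and {\rm(ii)}]
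By Proposition \ref{P:A}, the zeros of $A$ can be listed as $\hat c_1<\hat c_2<\cdots$. Write $\hat c_j=R^\alpha e^{2\alpha\zeta_j}$. By Proposition \ref{P:sine} and the Cauchy estimates, the asymptotic formula for $a$ holds in $C^1$ on the real axis. Hence there is exactly one real zero of $a$ near each large zero of $\sin(2\omega\zeta-\phi)$, and there is no other large real zero. So, for some constant $\zeta_*$,
\begin{equation}\label{zeros}
\zeta_j=\frac{\pi j}{2\omega}+\zeta_*+o(1).
\end{equation}
Let $c_n=\hat c_{j(n)}$. The sequence $j(n)$ is strictly increasing, so $j(n)-n$ is nondecreasing. By \eqref{lower} and \eqref{zeros}, $n=\NNN(c_n)\geq j(n)-C$. Therefore $j(n)-n$ is eventually constant. This proves (i), and (ii) follows from \eqref{zeros}.
\end{proof}

\subsection{Extension outside the light cone}
\begin{proof}[Proof of Theorem \ref{T:large} {\rm(iii)}]
The function $v_{c_n}$ is holomorphic in the disc $|y|\leq y_0$ and real on its real diameter. By \eqref{close}, it tends to $1$ uniformly in this disc, and its data at $y=-y_0$ tend to $(1,0)$. Equation \eqref{eq-y} is regular on $(-2,0)$. By continuous dependence, for large $n$ the solution $v_{c_n}$ extends analytically to $[-1,-y_0]$, and it tends to $1$ uniformly there. The region $1\leq\rho<\infty$ corresponds to $-1<y\leq0$. Hence $u_n=b_\infty\rho^{-\alpha}v_{c_n}$ is global and positive. It has the stated asymptotics, with $L_n$ equal to $b_\infty$ times the value of $v_{c_n}$ at $y=-1$.
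\end{proof}

\section{Finiteness in the case $p\geq p_{JL}$}\label{S:above}
From now on $p\geq p_{JL}$, so that the eigenvalues $-\lambda_\pm$ of $M$ are real. They coincide when $p=p_{JL}$, which is allowed in all that follows.

\subsection{Ordering of the solutions}
\begin{lem}\label{L:order}
If $0<c<c'$, then $v_c<v_{c'}<1$ for $0<\rho\leq1$. The function $b$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$.
\end{lem}
\begin{proof}
Let $\lambda=\lambda_->1$. Consider a solution $d$ of
$$(1-s)\ddot d+(m-s)\dot d+Vd=0,$$
where $V\leq\mu$ wherever $d>0$. Assume that $d>0$ and $\dot d+\lambda d>0$ for small $\rho$. As long as the second inequality holds, $\rho^\lambda d$ increases, so $d$ stays positive. At a first zero of $\dot d+\lambda d$ in $(0,1)$ we would have, using $P(\lambda)=0$,
$$(1-s)(\ddot d+\lambda\dot d)=\big((m-s)\lambda-V-(1-s)\lambda^2\big)d\geq s\lambda(\lambda-1)d>0,$$
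which is impossible. Hence $\rho^\lambda d$ increases on $(0,1)$.

Since $f'\leq\mu$ on $(0,1]$, this applies first to $d=1-v_c$, and then to $d=v_{c'}-v_c$. The last assertion follows from $b(0)=0$ and \eqref{close}.
\end{proof}

\subsection{Asymptotic expansion for large central value}
Let $\EEE$ be the set of functions $\varphi$, defined for large real $\zeta$, with the following property. For each $L$ there is a finite linear combination of functions $\zeta^le^{-\nu\zeta}$, with $l\geq0$ an integer and $\nu$ \emph{real}, which differs from $\varphi$ by $O(e^{-L\zeta})$. The set $\EEE$ is an algebra. It contains every function that can be approximated by elements of $\EEE$ up to $O(e^{-L\zeta})$ for each $L$.

\begin{prop}\label{P:expansion}
The function $a$ belongs to $\EEE$.
\end{prop}
\begin{proof}
For $\tau\geq0$ and $|s|\leq\delta_2$, let $\WWW(\tau,s)$ be the value at time $\tau$ of the solution of \eqref{eqW} which starts at time $0$ from $\big(se^{-2\tau},W_{\rm in}(se^{-2\tau})\big)$. It is holomorphic in $s$, and
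\begin{equation}\label{transport}
\partial_\tau\WWW+2s\,\partial_s\WWW=M\WWW+G(s,\WWW),\qquad|\WWW(\tau,s)|\leq\delta_1e^{-\beta\tau}.
\end{equation}
We evaluate the first integral $\AAA$ at the time $\tau=\zeta$ of \eqref{transit}:
\begin{equation}\label{middle}
a(\zeta)=\AAA\big(e^{-2\zeta},\WWW(\zeta,e^{-2\zeta})\big).
\end{equation}
At this time both $s$ and $W$ are exponentially small. Write
$$\AAA(s,W)=\sum_\gamma\AAA_\gamma(s)W^\gamma,\qquad\WWW(\tau,s)=\sum_{j\geq0}\WWW_j(\tau)s^j,$$
where $\gamma$ is a multi-index. The functions $\AAA$ and $\WWW$ are bounded on balls in $W$ and discs in $s$ of fixed size. By the Cauchy estimates, truncating both series at order $n$ changes \eqref{middle} by $O(e^{-n\beta\zeta})$. It is therefore enough to prove that $\AAA_\gamma(e^{-2\zeta})$ and the components of $\WWW_j(\zeta)$ belong to $\EEE$.

\emph{Step 1. The coefficients $\AAA_\gamma$.} Since $G(s,0)=0$, the operator
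$$g\mapsto D_Wg\cdot(MW+G(s,W))$$
does not decrease the order of vanishing at $W=0$. By \eqref{integral}, the vector $X=(\AAA_\gamma)_{|\gamma|\leq n}$ thus solves a closed linear system
$$2sX'(s)+B(s)X(s)=0,\qquad0<s\leq\delta,$$
with $B$ holomorphic near $s=0$. As $G(0,W)=O(|W|^2)$, the matrix $B(0)$ is block triangular with respect to the degree. Its diagonal blocks represent $g\mapsto D_Wg\cdot MW$ on homogeneous polynomials, so its eigenvalues are the real numbers $-(\gamma_1\lambda_-+\gamma_2\lambda_+)$. By the theory of regular singular points \cite[Chapter 4]{CL}, the components of $X$ are finite sums of terms $s^\nu(\log s)^lg(s)$, with $\nu$ real and $g$ holomorphic at $0$. Hence $\AAA_\gamma(e^{-2\zeta})\in\EEE$.

\emph{Step 2. The coefficients $\WWW_j$.} By \eqref{transport}, the vector $(\WWW_0,\dots,\WWW_n)$ is $O(e^{-\beta\tau})$ and solves an autonomous holomorphic system with an equilibrium at $0$. The linear part of this system is block triangular, with diagonal blocks $M-2jI$ for $0\leq j\leq n$. Its eigenvalues are real.

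Fix $l\geq1$, and let $Y(\tau)$ be the vector of all monomials of degrees $1$ to $l$ in the components of $(\WWW_0,\dots,\WWW_n)$. Then
$$Y'=B_lY+O\big(e^{-(l+1)\beta\tau}\big).$$
The matrix $B_l$ is constant, and its eigenvalues are sums of the preceding ones, hence real. Apply the variation of constants formula, integrating from $+\infty$ on the generalized eigenspaces with eigenvalue larger than $-(l+\frac12)\beta$, and from $0$ on the others. This gives $Y(\tau)=e^{\tau B_l}Y_0+O(e^{-l\beta\tau})$ for some $Y_0$. Since $l$ is arbitrary, the components of each $\WWW_j$ are in $\EEE$.
\end{proof}

\subsection{Quasi-analyticity}
\begin{proof}[Proof of Theorem \ref{T:finite}]
By Proposition \ref{P:A} and Lemma \ref{L:order}, it suffices to show that $a(\zeta)\neq0$ for large real $\zeta$.

If $a$ is not $O(e^{-L\zeta})$ for some $L$, then Proposition \ref{P:expansion} gives $a(\zeta)\sim C\zeta^le^{-\nu\zeta}$ with $C\neq0$, and we are done. Assume now that $a(\zeta)=O(e^{-L\zeta})$ for every $L$.

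Let $\re w\geq0$ and $\xi+i\eta=w+K(1+w)^{1/2}$. Then
$$\xi\geq\frac K{\sqrt2}\,|1+w|^{1/2},\qquad|\eta|\leq(1+K)\,|1+w|.$$
If $K$ is large, this point lies in the domain of Lemma \ref{L:complex}. So $\tilde a(w)=a\big(w+K(1+w)^{1/2}\big)$ is holomorphic and bounded on the closed right half-plane.

For each $L$, the function $e^{Lw}\tilde a(w)$ is of exponential type. It is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is bounded on the half-plane, and then bounded by its supremum on the imaginary axis. Hence
$$|\tilde a(w)|\leq e^{-L\re w}\sup|\tilde a|\qquad\text{for every }L,$$
and $\tilde a\equiv0$. Thus $A(c)=0$ for all large $c$, which contradicts Proposition \ref{P:A}.
\end{proof}

\section{Number of profiles in the resonant case}\label{S:many}
In this section $p\geq p_{JL}$ and $k$ is an integer. Note that $k\geq5$, since $m=\lambda_-+\lambda_+>0$ and $m^2\geq4\mu>8m$.

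\subsection{Reduction to an algebraic equation}
Let $\psi=(p-1)\log v$ and $z=y/2$. Equation \eqref{eq-y} becomes
\begin{gather*}
z(1+z)\psi''-(k-1)(1+2z)\psi'+\mu\psi+\QQQ=0,\\
\QQQ=\frac\alpha2z(1+z)(\psi')^2+\mu(e^\psi-1-\psi).
\end{gather*}
For a power series $\psi=\sum\psi_nz^n$, the coefficient $\QQQ_n$ of $z^n$ in $\QQQ$ depends only on $\psi_0,\dots,\psi_n$. The coefficient of $z^n$ in the equation vanishes if and only if
\begin{equation}\label{recursion}
(n+1)(k-1-n)\,\psi_{n+1}=P(n)\,\psi_n+\QQQ_n.
\end{equation}
The equations with $n\leq k-2$ determine $\psi_1,\dots,\psi_{k-1}$ as entire functions of $\psi_0$. The equation with $n=k-1$ is the condition
$$\RRR(\psi_0):=P(k-1)\,\psi_{k-1}+\QQQ_{k-1}=0.$$

\begin{lem}\label{L:roots}
The regular profiles are in bijection with the negative zeros of $\RRR$. There are at most $k-1$ of them.
\end{lem}
\begin{proof}
By Lemma \ref{L:order}, $c\mapsto\psi_0=(p-1)\log b(c)$ is a bijection from $(0,\infty)$ onto $(-\infty,0)$. If $u(\cdot,c)$ is a regular profile, its Taylor series satisfies \eqref{recursion}, so $\RRR(\psi_0)=0$. Conversely, if $\RRR(\psi_0)=0$, then $T=\exp\big(\frac\alpha2\sum_{n<k}\psi_nz^n\big)$ satisfies $\mathcal LT+f(T)=O(|y|^k)$ and $T(0)=b(c)$. Lemma \ref{L:approx} gives $A(c)=0$, since $\sin(\pi k)=0$.

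By induction, for $1\leq n\leq k-1$, $\psi_n$ is a polynomial of degree at most $n$ in $Z=e^{\psi_0}$. Likewise $\RRR$ is a polynomial of degree at most $k$ in $Z$. It vanishes at $Z=1$, and it is not identically zero because $A\not\equiv0$. So it has at most $k-1$ roots in $(0,1)$.
\end{proof}

\subsection{Existence of many profiles}
We now assume \eqref{special}. Then $2\alpha=k^2-5k+2$, $m=2k-1$ and $\mu=k(k-1)$. Thus $s_c-\frac12=k$ and $P(n)=(k-n)(k-1-n)$. The roots of $P$ are real and distinct, so $p>p_{JL}$. Also $\RRR=\QQQ_{k-1}$, and \eqref{recursion} reads
\begin{equation}\label{recursion2}
(n+1)\,\psi_{n+1}=(k-n)\,\psi_n+\frac{\QQQ_n}{k-1-n},\qquad0\leq n\leq k-2.
\end{equation}
Write $\RRR(\psi_0)=\sum_{j\geq2}\RRR_j\psi_0^j$, and set $B_j=\binom{jk}{k-1}$.

\begin{lem}\label{L:bounds}
If $k\geq32$, then $B_j/j!\leq\RRR_j\leq k^{5j}B_j$ for all $j\geq2$.
\end{lem}
\begin{proof}
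For $n\leq k-1$, write $\psi_n=\sum_{j\geq1}\psi_{j,n}\psi_0^j$ and $\QQQ_n=\sum_{j\geq2}\QQQ_{j,n}\psi_0^j$. By \eqref{recursion2}, all these coefficients are nonnegative, and $\psi_{1,n}=\binom kn$.

\emph{Step 1. Lower bound.} Keeping only the term $\mu\psi^j/j!$ in $\QQQ$, we see that $\RRR_j$ is at least $\mu/j!$ times the coefficient of $z^{k-1}$ in $(1+z)^{jk}$. This coefficient is $B_j$.

\emph{Step 2. Upper bound.} Let $g=\sum_{j\geq1}g_jX^j$ be the formal solution of
$$g=X+2k^4\sum_{i\geq2}g^i,$$
and let $[g^i]_j$ be the coefficient of $X^j$ in $g^i$. We prove by induction on $j$ that
\begin{equation}\label{majorant}
\psi_{j,n}\leq g_j\binom{jk}n,\qquad0\leq n\leq k-1.
\end{equation}
For $j=1$ this is an equality. Let $j\geq2$, and assume \eqref{majorant} for smaller indices. By Vandermonde's identity, for $i\geq2$ the coefficient of $\psi_0^jz^n$ in $\psi^i$ is at most $[g^i]_j\binom{jk}n$. The coefficient of $z^n$ in $z(1+z)(\psi')^2$ is
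$$\sum_{n_1+n_2\in\{n,n+1\}}n_1n_2\,\psi_{n_1}\psi_{n_2},\qquad1\leq n_1,n_2\leq n.$$
Its coefficient of $\psi_0^j$ is at most
$$k^2[g^2]_j\left(\binom{jk}n+\binom{jk}{n+1}\right)\leq k^2(1+jk)\,[g^2]_j\binom{jk}n.$$
Since $\frac\alpha2\leq\frac{k^2}4$ and $\mu\leq k^2$, we obtain
\begin{equation}\label{boundQ}
\QQQ_{j,n}\leq jk^5\sum_{i\geq2}[g^i]_j\binom{jk}n=\frac{jk}2\,g_j\binom{jk}n.
\end{equation}
Now $\psi_{j,0}=0$ and $\frac{jk}2\leq(j-1)k$. If \eqref{majorant} holds for some $n\leq k-2$, then \eqref{recursion2} and \eqref{boundQ} give
$$(n+1)\,\psi_{j,n+1}\leq(jk-n)\,g_j\binom{jk}n=(n+1)\,g_j\binom{jk}{n+1}.$$
This proves \eqref{majorant}.

For $X=X_0:=1/(16k^4)$, the increasing map $g\mapsto X_0+2k^4g^2/(1-g)$ preserves $[0,2X_0]$. Iterating it from $0$ shows that $g(X_0)\leq2X_0$, so $g_j\leq2(16k^4)^{j-1}$. By \eqref{boundQ} with $n=k-1$,
$$\RRR_j\leq jk\,(16k^4)^{j-1}B_j\leq(32k^4)^jB_j\leq k^{5j}B_j.\qedhere$$
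\end{proof}

\begin{proof}[Proof of Theorem \ref{T:many}]
The upper bound is in Lemma \ref{L:roots}. For the lower bound, define for real $j\geq1$
$$H(j)=\sum_{i=0}^{k-2}\log(jk-i)-\log(k-1)!,$$
so that $H(j)=\log B_j$ when $j$ is an integer. We have $H''(j)\leq-(k-1)/j^2$. Hence, for integers $i,j\geq2$,
$$H(i)-H(j)-(i-j)H'(j)\leq-\frac{k-1}{2(j+1)^2}\,|i-j|.$$
Indeed, this follows from Taylor's formula when $|i-j|=1$, and then from concavity in general.

Let $2\leq j\leq k^{3/10}$ and $X_j=-e^{-H'(j)}$. For $i\neq j$ we have $5i+j\leq(6j+5)|i-j|$. Lemma \ref{L:bounds} and the inequality $j!\leq k^j$ give
$$\frac{\RRR_i|X_j|^i}{\RRR_j|X_j|^j}\leq\exp\left(|i-j|\Big((6j+5)\log k-\frac{k-1}{2(j+1)^2}\Big)\right)\leq4^{-|i-j|},$$
provided $k$ is larger than an absolute constant. The sum of these ratios over $i\neq j$ is at most $\frac23$. Therefore $\RRR(X_j)$ is nonzero and has the sign $(-1)^j$.

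The numbers $X_j$ are negative and strictly decreasing in $j$. So $\RRR$ has at least $\lfloor k^{3/10}\rfloor-2$ negative zeros. For large $k$ this exceeds $k^{2/7}\geq N^{1/7}$, and Lemma \ref{L:roots} concludes the proof.
\end{proof}

\end{document}
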